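# Privacy amplification with few random bits, by pigeonhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li (2010) reduced the local randomness needed to defend privacy amplification against an active adversary to Θ(ℓ + log n) bits. We give a short proof. Bob sends extractor seeds, Alice returns extracted bits, and the message is encoded in the *lengths* of her replies. One pigeonhole count handles every way of rescheduling the messages. The only substantial result we import is an ordinary seeded extractor, which Li also uses.

## 1. Statement

### Model

Alice and Bob share $W\in\{0,1\}^n$ with $H_\infty(W)\ge k$ and have independent private coins. Eve is unbounded and, without loss of generality, deterministic. She decides what is delivered to whom and when. Her view $V$ consists of the messages sent. A party that does not finish outputs $\perp$.

A $(k,\lambda,\delta,\varepsilon)$ *protocol* has outputs $R_A,R_B\in\{0,1\}^\lambda\cup\{\perp\}$ with three properties.

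- **Correctness.** If Eve is passive, then $R_A=R_B\ne\perp$.
- **Robustness.** The parties output two different keys, neither of them $\perp$, with probability at most $\delta$.
- **Extraction.** For $R\in\{R_A,R_B\}$, replacing $R$ by a fresh uniform string whenever $R\neq\perp$ changes $(R,V)$ by at most $\varepsilon$ in statistical distance.

This is the standard meaning of "uniform given $R\ne\perp$". The conditional distance is weighted by $\Pr[R\ne\perp]$, because Eve can block all runs except those with a bad seed.

### Results

Put $s=\ell+\log n$. The main theorem of [Li10] says that for constants $0<\gamma<\beta<1$ and $k\ge n^\beta$, there is an efficient $(k,\lambda,2^{-\ell},\varepsilon)$ protocol with $\Theta(s)$ random bits and
$$\lambda=k-n^\gamma s-O(\log(1/\varepsilon)).$$
(The paper's later theorems, on weak local sources, are separate results and are not treated here.) Li proves an authentication theorem and then quotes a conversion from [KR09]. We prove both steps.

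**Theorem A (authentication).** Fix $\theta\in(0,1)$. For large $n$ and every integer $t\ge\log n$, there is an integer $\Lambda$ with $n^\theta t\le\Lambda=O(n^\theta t)$ such that the following holds. If $4\Lambda\le k\le n$, there is an efficient protocol for sending a $t$-bit message $m$ in which:

- Bob accepts $m$ if Eve is passive;
- for every $m$ and every Eve, Bob accepts a message $m'\ne m$ with probability at most $2^{-t}$;
- Alice uses no random bits and Bob uses $O(t)$;
- there are $O(t/\log n)$ rounds, and the parties send at most $\Lambda$ bits computed from $W$.

Taking $t=\Theta(s)$ and $\theta=\gamma/2$ gives Li's authentication theorem, with fewer rounds by a factor of $\log n$.

**Theorem B (privacy amplification).** Fix $\gamma,\alpha\in(0,1)$ and $C\ge1$. Let $n$ be large, $n^\gamma s\le k\le n$, and $2^{-Cs}\le\varepsilon\le1/2$. There is an efficient $(k,\lambda,2^{-\ell},\varepsilon)$ protocol that uses $\Theta(s)$ random bits plus one $d$-bit seed for the final key extraction. One may take either

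- **(a)** $\lambda\ge k-n^\gamma s$ and $d=O(\log n\cdot\log(n/\varepsilon))$, or
- **(b)** $\lambda\ge(1-\alpha)k-n^\gamma s$ and $d=O(s)$.

### Comparison with the printed statement

**Parameter ranges.** If $k<n^\gamma s$, Li's key length is negative and there is nothing to prove. Bounded $n$ is absorbed by his $O(\cdot)$ term.

The condition $\varepsilon\ge2^{-O(s)}$ is implicit in his statement, because a protocol with $\rho<\min(\lambda,n-k)$ coins has $\varepsilon\ge2^{-\rho-1}$. To see this, let Eve be passive and fix one coin string. Let $W$ be uniform on the inputs that give the most popular $(\rho+1)$-bit key prefix. With random coins, that prefix has probability at least $2^{-\rho}$ instead of $2^{-\rho-1}$.

**The final seed.** Li's statement says "total number of random bits", but his proof counts only the coins used for authentication. It does not count the seed that extracts the key in the quoted conversion. *With that same accounting, Theorem B(a) is his theorem in full.*

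If the final seed is also charged, (a) still gives the printed statement when $\ell\ge\log n\cdot\log(n/\varepsilon)$. Part (b) always uses $\Theta(s)$ bits in total, but has a shorter key. In the remaining range I do not obtain the full key length and the all-inclusive count together, and neither does Li's proof.

That stronger reading contains a problem about ordinary extractors. With Eve passive and $\ell=\log n$, it would give an explicit extractor with seed length $O(\log n)$ and entropy loss $O(n^\gamma\log n)$. The smallest loss I know for that seed length and general $k$ is $k/\mathrm{polylog}\,n$ [DKSS09]. A better strong extractor could be substituted into Section 5 unchanged.

## 2. Previous proofs and what is new

Renner and Wolf [RW03] introduced authentication by extractor challenges. Their protocol and those of [KR09, DW09] use $O(s^2)$ coins. Chandran, Kanukurthi, Ostrovsky and Reyzin [CKOR10] use $O(s\log n)$. I know two routes to $O(s)$.

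1. **Li's proof** uses challenges in both directions, three geometric sequences of prefix lengths, and the edit-distance codes of [SZ99]. It analyses insertions, deletions and bit flips by cases, across phases that may be out of step.
2. **The Dodis–Wichs protocol** [DW09] can be run with an asymptotically optimal non-malleable extractor [Li23]. This gives better entropy loss and two rounds, but the difficulty moves into a long extractor construction.

The present proof rests on three simplifications.

- **A reply's length encodes a whole symbol** of $\Theta(\log n)$ bits. This removes the bit-by-bit inner protocol.
- **Only Bob issues challenges.** Alice gives only as many replies as Bob needs, so if Eve spends two on one challenge, she has none for another. This replaces the synchronization analysis.
- **A point on a polynomial's graph takes only $O(1)$ symbols.** This removes the need to import an edit-distance code.

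Several ingredients are borrowed. Forcing Eve through many cheap challenges comes from [CKOR10]. Demanding more bits than she has just seen comes from [Li10]. Labelling Reed–Solomon symbols by position appears in [SZ99], and appending complements is familiar from one-time signatures. Section 5 follows the standard conversion [MW97, RW03, KR09].

## 3. Tools

A function $\mathrm{Ext}$ is a *strong $(\kappa,\eta)$-extractor* if $(\mathrm{Ext}(W,Y),Y)$ is $\eta$-close to uniform whenever $H_\infty(W)\ge\kappa$ and $Y$ is an independent uniform seed. Truncating the output preserves this property.

**Extractor theorem [GUV09].** For every $\alpha\in(0,1)$ there is $c\ge1$ such that, whenever $c\log(n/\eta)\le\kappa\le n$, there is a polynomial-time strong $(\kappa,\eta)$-extractor on $n$-bit inputs with seed length at most $c\log(n/\eta)$ and output length at least $(1-\alpha)\kappa$.

We also use that $\mathrm{GF}(2^v)$ can be constructed deterministically in time $\mathrm{poly}(v)$ [Sho90], and two standard facts.

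**Fact 1 (lists).** Let $\mathrm{Ext},W,Y$ be as in the definition, with output length $v$. If each seed $y$ is assigned a list $\mathcal L_y$ of at most $2^{v-g}$ strings, then $\Pr[\mathrm{Ext}(W,Y)\in\mathcal L_Y]\le2^{-g}+\eta$.

*Proof.* An independent uniform string lies in $\mathcal L_Y$ with probability at most $2^{-g}$. ∎

**Fact 2 (leakage).** Let $Q$ be independent of $W$, and let $J$ be a $j$-bit function of $(W,Q)$. Except with probability $2^{-g}$, conditioning on the value of $(Q,J)$ leaves $W$ with min-entropy at least $H_\infty(W)-j-g$.

*Proof.* Fix $Q$. The values of $J$ of probability below $2^{-j-g}$ have total mass at most $2^{-g}$. Conditioning on any other value multiplies probabilities by at most $2^{j+g}$. ∎

## 4. Proof of Theorem A

Set
$$L=\lceil3\log n\rceil,\qquad q=\lceil n^\theta\rceil+1,\qquad r=\lceil8/\theta\rceil,\qquad h=\lceil t/\log n\rceil,$$
$$N=3h(2r+1),\qquad \Lambda=NqL.$$
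Then $N=O(t/\log n)$ and $3n^\theta t\le\Lambda=O(n^\theta t)$. Also $N\le\Lambda\le n$.

### The encoding

Let $\mathbb F=\mathrm{GF}(2^L)$. Since $(q-1)^r\ge n^8\ge|\mathbb F|^2$, each pair in $\mathbb F^2$ can be written injectively as $r$ digits $d_1,\dots,d_r\in\{1,\dots,q-1\}$. The *block* of the pair is
$$(q,\ d_1,\dots,d_r,\ q-d_1,\dots,q-d_r).$$

Since $hL\ge t$, a message $m$ can be read as a polynomial $f_m$ over $\mathbb F$ of degree less than $h$. Fix $3h$ distinct points $x\in\mathbb F$. Let $\mathrm{enc}(m)\in\{1,\dots,q\}^N$ be the concatenation of the blocks of the pairs $(x,f_m(x))$. It has the following property.

> **(∗)** If $2r+1$ consecutive symbols of $\mathrm{enc}(m)$ are coordinatewise at least the block of a pair $(x,z)$, then $z=f_m(x)$.

Indeed, the first of these symbols must be $q$, so they form a block of $\mathrm{enc}(m)$. Its digits $d_i'$ satisfy both $d_i'\ge d_i$ and $q-d_i'\ge q-d_i$. Hence the two blocks are equal.

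### The protocol

Let $E$ be a strong $(\Lambda,2^{-L})$-extractor with $qL$ output bits and seed length $O(\log n)$.

> Alice sends $m$, and Bob receives $m'$. Let $a=\mathrm{enc}(m)$ and $b=\mathrm{enc}(m')$.
>
> For $i=1,\dots,N$:
> - Bob sends a fresh seed $y_i$ and waits for an answer.
> - Alice, on receiving her $i$-th seed $y_i'$, replies with the first $a_iL$ bits of $E(W,y_i')$.
>
> At the end, Bob accepts $m'$ if, for every $i$, the $i$-th answer he received equals the first $b_iL$ bits of $E(W,y_i)$.

Correctness and efficiency are immediate. Bob uses $N\cdot O(\log n)=O(t)$ coins, and Alice's replies total at most $\Lambda$ bits.

### Security

Fix $m$ and Eve. We may assume that Eve lets Bob finish.

*Round $i$* lasts from the moment Bob sends $y_i$ until he receives an answer, at which moment the next round begins. Eve may obtain any number of Alice's remaining replies during a round. Call round $i$ **short** if the replies Alice gives during it total fewer than $b_iL$ bits, and hence at most $(b_i-1)L$ bits.

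**Step 1: if $m'\ne m$, then more than $h$ rounds are short.**

Suppose $u$ rounds are short. A round with no reply is short, so there are at most $u$ such rounds. There are $N$ rounds and at most $N$ replies, so at most $u$ rounds contain two or more replies. Thus all but at most $2u$ rounds contain exactly one reply, at least as long as the answer Bob demands.

At least $3h-2u$ of Bob's blocks consist entirely of such rounds. The replies given during such a block are consecutive replies of Alice. By (∗), the block's point $x$ satisfies $f_{m'}(x)=f_m(x)$. Fewer than $h$ points satisfy this equation, so $3h-2u<h$. That is, $u>h$.

**Step 2: Eve is unlikely to answer more than $h$ short rounds correctly.**

The lengths of Alice's replies are fixed by $m$, so we may view the replies as a tape that Eve reads in order. Her actions depend only on Bob's seeds and the bits she has read.

Let the *record* $H_i$ consist of:

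- the seeds $y_j$ for $j<i$;
- the strings $E(W,y_j)$ for $j<i$;
- Alice's replies before round $i$, padded with zeros to $\Lambda$ bits.

The record is a function of $(W,y_1,\dots,y_{i-1})$. It determines $m'$, the earlier records, which earlier rounds were short, and which were answered correctly.

Call a record *rich* if $W$ has min-entropy at least $\Lambda$ conditioned on it. Apart from the seeds, a record has at most $2\Lambda$ bits, and $k\ge4\Lambda$. By Fact 2, all $N$ records are rich except with probability $N2^{-\Lambda}$.

Call round $i$ *lucky* if $H_i$ is rich, the round is short, and Eve answers it correctly. Condition on a rich value of $H_i$. Then $b_i$ is fixed, and $y_i$ is uniform and independent of $W$. In a short round, Eve reads at most $(b_i-1)L$ more bits of the tape. Her answer therefore lies in a list of at most $2^{(b_i-1)L}$ strings determined by $y_i$. Fact 1, applied to the first $b_iL$ bits of $E$, gives
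$$\Pr[\text{round $i$ is lucky}\mid H_i]\le2^{-L}+2^{-L}\le n^{-2}.$$
The same bound holds trivially if $H_i$ is not rich. Since $H_i$ determines which earlier rounds were lucky, any given $h+1$ rounds are all lucky with probability at most $n^{-2(h+1)}$.

**Conclusion.** Suppose Bob accepts $m'\ne m$. By Step 1, either some record is not rich or some $h+1$ rounds are lucky. Since $N\le n\le 2^t$ and $\Lambda\ge3t$, this has probability at most
$$N2^{-\Lambda}+N^{h+1}n^{-2(h+1)}\le2^{-2t}+n^{-(h+1)}\le2^{-t}.\qquad∎$$

## 5. Proof of Theorem B

This is the step that [Li10] quotes without proof.

Let $\eta=\min(2^{-\ell},\varepsilon)/20$ and $t=\lceil c\log(n/\eta)\rceil$, where $c$ is the constant of the extractor theorem for output length $\kappa/2$. Then $s\le t=O(s)$. Apply Theorem A with this $t$ and $\theta=\gamma/2$. We have $2^{-\Lambda}\le2^{-t}\le\eta$, and $9\Lambda\le n^\gamma s/2$ for large $n$.

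We use two more extractors.

- $G$ is a strong $(8\Lambda,\eta)$-extractor with a $t$-bit seed and $4\Lambda$ output bits, read as two elements of $\mathrm{GF}(2^{2\Lambda})$.
- $F$ is any efficient strong $(\kappa,\varepsilon/2)$-extractor, where $\kappa=k-n^\gamma s/2$, with $\lambda$ output bits and seed length $d\le2\Lambda$. Its seeds are read as elements of the same field.

> 1. Alice draws a seed $S$ for $G$ and sends it by the protocol of Section 4. She sets $K=(K_1,K_2)=G(W,S)$.
> 2. After her last reply, she sends a fresh seed $Z$ for $F$ and the tag $\tau=K_1Z+K_2$. She outputs $F(W,Z)$.
> 3. Bob receives $S'$ and later $(Z',\tau')$. If he accepts $S'$, and $\tau'$ is the tag of $Z'$ under $G(W,S')$, he outputs $F(W,Z')$. Otherwise he outputs $\perp$.

Correctness is clear, and the protocol uses $\Theta(s)+d$ coins. In the analysis, all coins are drawn in advance, so $Z$ and $\tau$ are defined even if they are never sent.

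### Robustness

We show that Bob outputs a key while $(S',Z')\ne(S,Z)$ with probability at most $4\eta\le2^{-\ell}$.

*Case $S'\ne S$.* Condition on $(S,Z,K)$. By Fact 2, except with probability $\eta$, the source retains min-entropy at least $k-5\Lambda\ge4\Lambda$. Alice's last message is now a constant that Eve can simulate, so Theorem A applies. This case has probability at most $2\eta$.

*Case $S'=S$ and $Z'\ne Z$.* Fix $Z$ and Bob's seeds. For each $S$, the pair $(Z',\tau')$ is determined by Alice's padded replies and $\tau$, which total $3\Lambda$ bits. If Bob accepts, then $K$ describes the unique line through $(Z,\tau)$ and $(Z',\tau')$. So $G(W,S)$ lies in a list of at most $2^{3\Lambda}$ values determined by $S$. By Fact 1, this case has probability at most $2^{-\Lambda}+\eta\le2\eta$.

### Extraction

Let $H$ consist of the seeds $S,y_1,\dots,y_N$, Alice's padded replies, all the strings $E(W,y_i)$, and $K$. Every reply precedes the sending of $Z$, so $Z$ is independent of $(W,H)$.

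Apart from the seeds, $H$ has $6\Lambda$ bits. By Fact 2, except with probability $\eta$, it leaves $W$ with min-entropy at least $k-7\Lambda\ge\kappa$. Hence, for an independent uniform string $U$,
$$(F(W,Z),Z,H)\ \text{ is $(\varepsilon/2+\eta)$-close to }\ (U,Z,H).$$

The pair $(Z,H)$ determines $V$ and whether Alice finishes. This proves extraction for Alice.

It also determines whether Bob accepts with $(S',Z')=(S,Z)$. Let $R_B^*$ be $F(W,Z)$ in that event and $\perp$ otherwise. Then $R_B^*$ has extraction error at most $\varepsilon/2+\eta$. We showed above that $\Pr[R_B\ne R_B^*]\le4\eta$. By the triangle inequality, Bob's extraction error is at most $\varepsilon/2+9\eta\le\varepsilon$.

### Choosing $F$

For (b), take $F$ directly from the extractor theorem.

For (a), use standard repeated extraction [WZ99]. Put $\eta'=\varepsilon/(4n)$ and $\kappa_0=\kappa-\log(1/\eta')$. Suppose $j$ bits have been output so far. By Fact 2, except with probability $\eta'$, the source has min-entropy at least $\kappa_0-j$ given those bits and their seeds. Extract half of this amount with a fresh seed and error $\eta'$. Stop when $\kappa_0-j<c\log(n/\eta')$.

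There are at most $\log n$ steps, each adding error at most $2\eta'$, so the total error is at most $\varepsilon/2$. The output length is $\kappa-O(s)\ge k-n^\gamma s$, and the seed length is $O(\log n\cdot\log(n/\varepsilon))$.

In both cases $d=O(s\log n)\le2\Lambda$ for large $n$, as required. ∎

## References

References are cited from memory.

- [CKOR10] N. Chandran, B. Kanukurthi, R. Ostrovsky, L. Reyzin. Privacy amplification with asymptotically optimal entropy loss. STOC 2010.
- [DKSS09] Z. Dvir, S. Kopparty, S. Saraf, M. Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. FOCS 2009.
- [DW09] Y. Dodis, D. Wichs. Non-malleable extractors and symmetric key cryptography from weak secrets. STOC 2009.
- [GUV09] V. Guruswami, C. Umans, S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. J. ACM, 2009.
- [KR09] B. Kanukurthi, L. Reyzin. Key agreement from close secrets over unsecured channels. EUROCRYPT 2009.
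- [Li10] X. Li. On the problem of local randomness in privacy amplification with an active adversary. arXiv, 2010.
- [Li23] X. Li. Two source extractors for asymptotically optimal entropy, and (many) more. FOCS 2023.
- [MW97] U. Maurer, S. Wolf. Privacy amplification secure against active adversaries. CRYPTO 1997.
- [RW03] R. Renner, S. Wolf. Unconditional authenticity and privacy from an arbitrarily weak secret. CRYPTO 2003.
- [Sho90] V. Shoup. New algorithms for finding irreducible polynomials over finite fields. Math. Comp., 1990.
- [SZ99] L. Schulman, D. Zuckerman. Asymptotically good codes correcting insertions, deletions, and transpositions. IEEE Trans. Inf. Theory, 1999.
- [WZ99] A. Wigderson, D. Zuckerman. Expanders that beat the eigenvalue bound: explicit construction and applications. Combinatorica, 1999.
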